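\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\HL}{HL}
\DeclareMathOperator{\grdim}{grdim}

\title{The charge statistic in type $A$ via Hall--Littlewood branching}
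\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Patimo's formula for the charge statistic in terms of modified crystal operators. It combines a computation on three letters, the branching rule for Hall--Littlewood polynomials, and inclusion--exclusion. The same computation shows that the statistic arises from swapping operations, with no need for atomic decompositions or twisted Bruhat graphs.
\end{abstract}

\section*{Introduction}

Let $\calB(\lambda)$ be the crystal of the irreducible representation of $SL_{n+1}(\bbC)$ with highest weight $\lambda$, and let $\calB(\lambda)_\mu$ be its subset of weight $\mu$. The Kostka--Foulkes polynomials, defined by the expansion
\[ s_\lambda(x)=\sum_\mu K_{\lambda,\mu}(q)\,P_\mu(x;q)\]
of a Schur polynomial into Hall--Littlewood polynomials, satisfy $K_{\lambda,\mu}(1)=|\calB(\lambda)_\mu|$. A \emph{charge statistic} refines this equality: it is a function $c$ on the elements of dominant weight such that $K_{\lambda,\mu}(q)=\sum_{T\in\calB(\lambda)_\mu}q^{c(T)}$.

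The first such function is due to Lascoux and Sch\"utzenberger \cite{LS}. Proofs of their theorem by way of the Morris recurrence and tableau insertion can be found in \cite{But,NR}, and a proof by way of Macdonald polynomials in \cite{HHL}. Their statistic was later identified with an average over Weyl group orbits in the crystal \cite{LLT} and with an energy function \cite{NY}. From the latter description and the RSK correspondence, Kwon and Park \cite{KP} derived a crystal formula in terms of strings attached to the positive roots. Recently, Gerber, Ion, Lecouvey and Lenart \cite{GILL} rederived the energy formula from the relation between Macdonald polynomials and Kirillov--Reshetikhin crystals.

Patimo \cite{Pat} proved a formula with one term for each positive root, independently of the theorem of Lascoux and Sch\"utzenberger. His proof rests on wall crossing for hyperbolic localization on the affine Grassmannian \cite{PatGen}, on the atomic decomposition of Lecouvey and Lenart \cite{LL}, and on a study of in-degrees in twisted Bruhat graphs. The purpose of this paper is to prove his theorem directly.

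\subsection*{The charge formula}

Conjugating the crystal operators by the Weyl group gives operators $e_\alpha,f_\alpha$ and string lengths $\eps_\alpha,\phi_\alpha$ for all $\alpha\in\Phi_+$ (Definition~\ref{def:mod}). Patimo's \emph{atomic number} is
\[ Z(T)=\langle\wt(T),\rho^\vee\rangle+\sum_{\alpha\in\Phi_+}\eps_\alpha(T).\]
Let $\ell$ be the Bruhat length on weights, so that $\ell(\mu)=2\langle\mu,\rho^\vee\rangle$ for dominant $\mu$. The terms in the second part of the following theorem are explained in \S\ref{sec:defs}.

\begin{introthm}[{\cite[Theorems 5 and 3.5]{Pat}}]\label{main}
Let $\lambda$ be a dominant weight of $SL_{n+1}(\bbC)$.
\begin{enumerate}
\item For every dominant weight $\mu$,
\[K_{\lambda,\mu}(q)=\sum_{T\in\calB(\lambda)_\mu}q^{c(T)},\qquad\text{where}\quad c(T)=Z(T)-\tfrac12\ell(\wt(T))=\sum_{\alpha\in\Phi_+}\eps_\alpha(T).\]
\item The function $T\mapsto Z(T)-\ell(\wt(T))$ on the whole of $\calB(\lambda)$ is a recharge in the KL region, and it can be obtained via swapping operations.
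\end{enumerate}
\end{introthm}

\subsection*{Strings and interlacing partitions}

We prove the first part by induction on $n$. For $T$ of dominant weight $\nu$, we collect the $n$ terms of $c(T)$ that are absent in rank $n-1$ into a single weight,
\[\kappa(T)=\nu+\sum_{j=1}^n\eps_{\alpha_j+\dots+\alpha_n}(T)\,\alpha_j.\]
The main observation is that $\kappa(T)$ is a partition interlacing $(\nu_1,\dots,\nu_n)$, and that $T$ can be raised to another such partition $\mu$ exactly when $\mu\le\kappa(T)$ (Lemma~\ref{raise}). Interlacing partitions also index the branching rule for Hall--Littlewood polynomials. The branching coefficients, suitably normalized and summed over $\mu\le\kappa(T)$, collapse to one power of $q$ (Lemma~\ref{mobius}). This power cancels the $n$ new terms, which gives the inductive step.

Sections~\ref{sec:crystals} and~\ref{sec:branching} contain the whole proof of the charge formula. They quote only basic properties of tableau crystals and Macdonald's branching rule. Section~\ref{sec:swap} proves the second part by writing down the statistic in closed form in each chamber along a path. Geometry enters there only because the notions in the statement are defined geometrically. Section~\ref{sec:LLT}, which is not needed for the theorem, compares $c$ with the statistic of \cite{LLT}.

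Several ingredients have precedents. The modified operators come from \cite{LL,Pat}. The invariance of $Z$, a form of Lemma~\ref{rank2}(2), the swapping maps and the order in which the walls are crossed are all due to Patimo \cite{Pat}; we prove what we need about them. The inversion in Lemma~\ref{mobius} is modeled on the one by which Dutta and Prasad \cite{DP} compute the sizes of automorphism orbits in finite abelian groups.

\section{Crystals and the atomic number}\label{sec:crystals}

\subsection{Notation}

Fix a partition $\lambda$ with at most $n+1$ parts. We realize $\calB=\calB(\lambda)$ as the set of semistandard tableaux of shape $\lambda$ in the letters $1,\dots,n+1$, and we write weights as content vectors in $\bbZ^{n+1}$. The positive roots are $\alpha_{j,k}=\alpha_j+\dots+\alpha_k$ for $1\le j\le k\le n$, and $\langle\mu,\alpha_{j,k}^\vee\rangle=\mu_j-\mu_{k+1}$. The Weyl group is $W=S_{n+1}$, and $S_k$ is the subgroup generated by $s_1,\dots,s_{k-1}$. We put $x_+=\max(x,0)$.

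We use the following standard facts \cite{LS81,BS}.
\begin{itemize}
\item Read the rows of $T$ from left to right, starting from the bottom row, and regard $i+1$ as an opening and $i$ as a closing bracket. Then $\eps_i(T)$ and $\phi_i(T)$ count the unmatched letters $i+1$ and $i$, respectively. The operators $e_i,f_i$ affect only the letters $i$ and $i+1$.
\item Letting $s_i$ reverse each $\alpha_i$-string defines an action of $W$ on $\calB$, compatible with weights. If $|i-j|\ge2$, then $e_i,f_i,s_i$ commute with $e_j,f_j,s_j$ and preserve $\eps_j,\phi_j$.
\item Each connected component of $\calB$ under $e_{k-1},e_k$ is isomorphic to a crystal of tableaux in the letters $1,2,3$. An element of weight $\mu$ corresponds to a tableau of content $(\mu_{k-1},\mu_k,\mu_{k+1})$.
\end{itemize}

\subsection{Modified crystal operators}

\begin{definition}\label{def:mod}
For $\alpha=\alpha_{j,k}$, choose $w\in S_k$ with $w(k)=j$, for instance $w=s_j\cdots s_{k-1}$, and set
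\[e_\alpha=we_kw^{-1},\qquad f_\alpha=wf_kw^{-1},\qquad \eps_\alpha=\eps_k\circ w^{-1},\qquad\phi_\alpha=\phi_k\circ w^{-1}.\]
We also write $e_{j,k},f_{j,k},\eps_{j,k},\phi_{j,k}$. An \emph{$\alpha$-string} is the image under $w$ of an $\alpha_k$-string.
\end{definition}

The choice of $w$ is immaterial, because $S_{k-1}$ commutes with $e_k$ and $f_k$. Consequently
\begin{equation}\label{conj}
e_{w(j),k}\circ w=w\circ e_{j,k},\qquad \eps_{w(j),k}\circ w=\eps_{j,k},\qquad \phi_{w(j),k}\circ w=\phi_{j,k}\qquad(w\in S_k).
\end{equation}
As for simple roots, we have
\begin{equation}\label{phieps}
\phi_\alpha(T)-\eps_\alpha(T)=\langle\wt(T),\alpha^\vee\rangle.
\end{equation}
The next lemma contains our only computation with tableaux.

\begin{lemma}\label{rank2}
\begin{enumerate}
\item Let $i,j\le k$ be distinct. For each $\alpha_{j,k}$-string there is an integer $\theta$ such that every element $T$ of the string, with $\mu=\wt(T)$, satisfies
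\[\eps_{i,k}(T)-\eps_{j,k}(T)=(\theta-\mu_i)_+-(\theta-\mu_j)_+.\]
\item For $i<k$, the function $\phi_{i,k-1}+\phi_{i,k}$ is constant on $\alpha_k$-strings.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{conj}, we may conjugate by $S_k$ in (1), and by $S_{k-1}$ in (2), to arrange that $i=k-1$ and $j=k$. Passing to a component under $e_{k-1},e_k$, we may assume that $k=2$ and that $T$ is a tableau in $1,2,3$.

Let $\theta$ be the length of the second row. Suppose that the first row contains $y$ twos and $x$ threes. The reading word of $T$ is
\[3^z\quad 2^{\mu_2-y}\,3^{\theta-\mu_2+y}\quad 1^{\mu_1}\,2^y\,3^x,\qquad\text{with } z\le\mu_2-y\le\mu_1.\]
Bracketing gives the first two of the equalities
\[\eps_1(T)=y,\qquad \eps_2(T)=x+(\theta-\mu_2)_+,\qquad \eps_{1,2}(T)=x+(\theta-\mu_1)_+.\]
The third is the second applied to $s_1T$, since $s_1$ exchanges $\mu_1$ and $\mu_2$ and leaves the threes in place. This proves (1).

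By \eqref{phieps} we have $\phi_1(T)+\phi_{1,2}(T)=x+y+(\theta-\mu_1)_++2\mu_1-\mu_2-\mu_3$. Since $\mu_1+x+y$ is the length of the first row, this depends only on the shape and on $\mu_1$. This proves (2).
\end{proof}

\subsection{The atomic number}

Put
\[D_k=\sum_{j\le k}\phi_{j,k},\qquad Z_k=-\langle\wt,\rho^\vee\rangle+D_1+\dots+D_k.\]
By \eqref{phieps} we have $Z_n=Z$.

\begin{prop}\label{Zinv}
The function $Z_k$ is $S_{k+1}$-invariant, and it is constant on $\alpha_{j,k}$-strings for all $j\le k$.
\end{prop}

\begin{proof}
Along an $\alpha_k$-string, the functions $\phi_k-\langle\wt,\rho^\vee\rangle$ and $D_1,\dots,D_{k-2}$ are constant. So is $D_{k-1}+D_k-\phi_k$, by Lemma~\ref{rank2}(2). Hence $Z_k$ is constant on $\alpha_k$-strings, and in particular it is $s_k$-invariant.

For $i<k$, write $Z_k=Z_i+D_{i+1}+\dots+D_k$. We have just seen that $s_i$ preserves $Z_i$, and by \eqref{conj} it permutes the summands of each $D_l$ with $l>i$. Thus $Z_k$ is $S_{k+1}$-invariant. Finally, every $\alpha_{j,k}$-string is an $S_k$-translate of an $\alpha_k$-string.
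\end{proof}

\section{Branching and the charge statistic}\label{sec:branching}

\subsection{Interlacing partitions}

Let $n\ge1$. Fix a partition $\nu=(\nu_1,\dots,\nu_{n+1})$ of $|\lambda|$, and put $\bar\nu=(\nu_1,\dots,\nu_n)$. Let $\calL$ be the set of partitions $\mu=(\mu_1,\dots,\mu_{n+1})$ of $|\lambda|$ such that
\[\mu_1\ge\nu_1\ge\mu_2\ge\dots\ge\mu_n\ge\nu_n\ge\mu_{n+1}.\]
If we write $\mu=\nu+\sum_{j=1}^nA_j\alpha_j$, then $\calL$ is given by the inequalities
\begin{equation}\label{lattice}
0\le A_1,\qquad 0\le A_{j+1}-A_j\le\nu_j-\nu_{j+1}\quad(1\le j<n),\qquad A_n\le\nu_{n+1}.
\end{equation}
The dominance order $\le$ on $\calL$ is the coordinatewise order on the vectors $(A_j)$. By \eqref{lattice}, $\calL$ is closed under coordinatewise minima of these vectors, and its least element is $\nu$. We put $\hgt(\mu)=\langle\mu-\nu,\rho^\vee\rangle=\sum_jA_j$.

\begin{definition}
A \emph{block} is a maximal interval $I=[i,k]\subseteq[1,n]$ on which $j\mapsto\nu_j$ is constant. We write $\alpha_I=\alpha_{i,k}$. The block is \emph{removable} from $\mu\in\calL$ if $\mu-\alpha_I\in\calL$, that is, if $\mu_i>\nu_i=\nu_k>\mu_{k+1}$.
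\end{definition}

Note that $j\mapsto A_j$ is constant on each block, by \eqref{lattice}.

A symmetric polynomial $F$ in $x_1,\dots,x_{n+1}$ expands uniquely into products of a Hall--Littlewood polynomial in $x_1,\dots,x_n$ and a power of $x_{n+1}$. Let $\Xi(F)$ be the coefficient of $P_{\bar\nu}(x_1,\dots,x_n;q)\,x_{n+1}^{\nu_{n+1}}$, and put $\xi_\mu=\Xi(P_\mu)$.

The branching rule \cite[III, (5.5$'$), (5.8$'$), (5.14$'$)]{Mac} states that $\xi_\mu=0$ unless $\mu\in\calL$, in which case $\xi_\mu=\prod_h(1-q^{m_h})$. Here $m_h$ is the multiplicity of $h$ in $\bar\nu$, and the product is over those $h\ge1$ for which the horizontal strip $\mu/\bar\nu$ meets column $h+1$ but not column $h$. This condition holds exactly when $h$ is the value of $\nu$ on a block $[i,k]$ with $\mu_i>h>\mu_{k+1}$. Therefore
\begin{equation}\label{xi}
\xi_\mu=\prod_{I\text{ removable from }\mu}\bigl(1-q^{|I|}\bigr)\qquad(\mu\in\calL).
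\end{equation}
In particular $\xi_\nu=1$.

\begin{lemma}\label{mobius}
For every $\kappa\in\calL$ we have
\[\sum_{\mu\in\calL,\ \mu\le\kappa}q^{-\hgt(\mu)}\,\xi_\mu=q^{-\hgt(\kappa)}.\]
\end{lemma}

\begin{proof}
We first show that if $\mu<\kappa$ in $\calL$, then $\mu\le\kappa-\alpha_I$ for some block $I$ removable from $\kappa$. Let $[a,b]$ be a maximal interval of indices $j$ such that $\alpha_j$ occurs in $\kappa-\mu$. It is a union of blocks, and
\[\kappa_a>\mu_a\ge\nu_a,\qquad \kappa_{b+1}<\mu_{b+1}\le\nu_b.\]
Let $I=[i,k]$ be the last block in $[a,b]$ with $\kappa_i>\nu_i$. Then $\kappa_{k+1}<\nu_k$: for $k=b$ we have just seen this, and for $k<b$ we have $\kappa_{k+1}=\nu_{k+1}<\nu_k$. So $I$ is removable from $\kappa$, and $\mu\le\kappa-\alpha_I$ because $I\subseteq[a,b]$.

By triangularity there is a unique function $g$ on $\calL$ with $\sum_{\mu\le\kappa}g(\mu)=q^{-\hgt(\kappa)}$ for all $\kappa\in\calL$. We have shown that $\{\mu\mid\mu<\kappa\}$ is the union of the sets $\{\mu\mid\mu\le\kappa-\alpha_I\}$ with $I$ removable. For a nonempty set $R$ of removable blocks, the intersection of the corresponding sets is $\{\mu\mid\mu\le\kappa_R\}$, where $\kappa_R=\kappa-\sum_{I\in R}\alpha_I$ lies in $\calL$ by closure under minima. Inclusion--exclusion and \eqref{xi} now give
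\[g(\kappa)=\sum_R(-1)^{|R|}q^{-\hgt(\kappa_R)}=q^{-\hgt(\kappa)}\,\xi_\kappa,\]
where $R$ runs over all sets of blocks removable from $\kappa$.
\end{proof}

\subsection{Raising to an interlacing weight}

For $T\in\calB_\nu$ put
\[\kappa(T)=\nu+\sum_{j=1}^n\eps_{j,n}(T)\,\alpha_j.\]
Lemma~\ref{rank2}(1) gives $0\le\eps_{j+1,n}(T)-\eps_{j,n}(T)\le\nu_j-\nu_{j+1}$, and clearly $\eps_n(T)\le\nu_{n+1}$. So $\kappa(T)\in\calL$ by \eqref{lattice}.

\begin{lemma}\label{raise}
Let $\mu\in\calL$ and $a_j=\mu_j-\nu_j$. Then $E_\mu=e_{n,n}^{a_n}\cdots e_{2,n}^{a_2}e_{1,n}^{a_1}$ restricts to a bijection
\[\{T\in\calB_\nu\mid\mu\le\kappa(T)\}\longrightarrow\calB_\mu.\]
\end{lemma}

\begin{proof}
Let $i<j\le n$, and let $U\in\calB$ be an element whose weight has coordinates $\nu_i,\nu_j$ in positions $i,j$. We claim that for $0\le a\le\eps_{i,n}(U)$ and $b\le\nu_i-\nu_j$,
\begin{equation}\label{step}
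\eps_{j,n}(e_{i,n}^aU)\ge b\iff\eps_{j,n}(U)\ge a+b.
\end{equation}
Indeed, Lemma~\ref{rank2}(1) for the $\alpha_{i,n}$-string of $U$ gives
\[\eps_{j,n}(e_{i,n}^tU)+t=\eps_{i,n}(U)+(\theta-\nu_j)_+-(\theta-\nu_i-t)_+\qquad(0\le t\le a).\]
If $\theta\le\nu_i$, the right side does not depend on $t$. If $\theta>\nu_i$, it is at least $\eps_{i,n}(U)+\nu_i-\nu_j\ge a+b$ for every $t$. In both cases \eqref{step} follows by comparing $t=a$ with $t=0$.

Now let $T\in\calB_\nu$. Put $T_0=T$ and $T_j=e_{j,n}^{a_j}T_{j-1}$, and suppose that $T_{j-1}\ne0$. The coordinates of $\mu$ in \eqref{lattice} are $A_j=a_1+\dots+a_j$. For $i=j-1,\dots,1$ in turn, apply \eqref{step} with $U=T_{i-1}$, $a=a_i$ and $b=A_j-A_i\le\nu_i-\nu_j$. This gives
\[T_j\neq0\iff\eps_{j,n}(T_{j-1})\ge a_j\iff\eps_{j,n}(T)\ge A_j.\]
Hence $E_\mu T\ne0$ if and only if $\mu\le\kappa(T)$.

The operator $E_\mu$ is injective where it is nonzero, with inverse $f_{1,n}^{a_1}\cdots f_{n,n}^{a_n}$. It remains to see that this inverse kills no element of $\calB_\mu$. Each of its factors $f_{j,n}$ is applied to an element whose weight $\omega$ satisfies $\omega_j>\nu_j\ge\nu_{n+1}\ge\omega_{n+1}$, so the result is nonzero by \eqref{phieps}.
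\end{proof}

\subsection{Proof of the charge formula}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
We use induction on $n$, the case $n=0$ being trivial. Put $C_\mu=\sum_{U\in\calB_\mu}q^{c(U)}$, and fix $\nu$ as above.

Erasing the letters $n+1$ identifies $\calB$ with a disjoint union of crystals $\calB(\bar\lambda)$ of rank $n-1$, and correspondingly $s_\lambda=\sum_{\bar\lambda}s_{\bar\lambda}(x_1,\dots,x_n)\,x_{n+1}^{|\lambda|-|\bar\lambda|}$. On $T\in\calB_\nu$, the statistic of rank $n-1$ takes the value $c(T)-\sum_j\eps_{j,n}(T)=c(T)-\hgt(\kappa(T))$. The inductive hypothesis therefore gives
\[\sum_{\mu\in\calL}\xi_\mu K_{\lambda,\mu}(q)=\Xi(s_\lambda)=\sum_{T\in\calB_\nu}q^{c(T)-\hgt(\kappa(T))}.\]
By Proposition~\ref{Zinv} the operator $E_\mu$ preserves $Z$, so $c(E_\mu T)=c(T)-\hgt(\mu)$. Lemmas~\ref{raise} and~\ref{mobius} then give
\[\sum_{\mu\in\calL}\xi_\mu C_\mu=\sum_{T\in\calB_\nu}q^{c(T)}\sum_{\mu\in\calL,\ \mu\le\kappa(T)}q^{-\hgt(\mu)}\xi_\mu=\sum_{T\in\calB_\nu}q^{c(T)-\hgt(\kappa(T))}.\]
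Thus $\sum_{\mu\in\calL}\xi_\mu\bigl(C_\mu-K_{\lambda,\mu}(q)\bigr)=0$ for every $\nu$. Here $\xi_\nu=1$, and every other $\mu\in\calL$ satisfies $\mu>\nu$. Descending induction on $\nu$ in the dominance order yields $C_\nu=K_{\lambda,\nu}(q)$.
\end{proof}

\section{Recharges and swapping functions}\label{sec:swap}

\subsection{The recharge in the KL region}\label{sec:defs}

We recall the terminology of \cite{PatGen} and \cite[\S3.1]{Pat}. For an integer $h$ put $\sigma(h)=\max(h,-h-1)$, and for an integer vector $y$ put
\[\ell(y)=\sum_{a<b}\sigma(y_a-y_b).\]
On weights this is the Bruhat length.

Let $X$ be the weight lattice and $d$ the loop rotation cocharacter. A cocharacter $\eta\in X\oplus\bbZ d$ defines hyperbolic localization functors $\HL^\eta_\mu$ on the affine Grassmannian of $PGL_{n+1}(\bbC)$. A \emph{recharge} for $\eta$ is a function $r:\calB\to\frac12\bbZ$ such that
\[\sum_{T\in\calB_\mu}v^{2r(T)}=\grdim\HL^\eta_\mu(\IC_\lambda)\qquad\text{for all }\mu,\]
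where $\grdim=\sum_i v^i\dim H^{-i}$. The \emph{MV region} consists of the regular dominant $\eta\in X$. The recharge there is $-\langle\wt,\rho^\vee\rangle$.

The \emph{KL region} consists of those $\eta$ that are positive on all positive real affine roots. There the attracting set of $\mu$ is its Iwahori orbit, an affine space of dimension $\ell(\mu)$. So $\HL^\eta_\mu(\IC_\lambda)$ is the stalk at $\mu$, shifted by $2\ell(\mu)$. This stalk agrees with the stalk at the dominant weight $\mu^+\in W\mu$, whose graded dimension is $v^{\ell(\mu^+)}K_{\lambda,\mu^+}(v^2)$ by \cite{Lus}. Thus $r$ is a recharge in the KL region if and only if
\begin{equation}\label{KL}
\sum_{T\in\calB_\mu}q^{r(T)}=q^{\frac12\ell(\mu^+)-\ell(\mu)}K_{\lambda,\mu^+}(q)\qquad\text{for all }\mu.
\end{equation}

The two regions are separated by the walls of the roots $m\delta-\beta^\vee$, with $m\ge1$ and $\beta\in\Phi_+$. The reflection in such a wall is $t\mu=\mu-(\langle\mu,\beta^\vee\rangle+m)\beta$, and it lowers $\mu$ in the Bruhat order exactly when $\langle\mu,\beta^\vee\rangle<-m$. The walls relevant to $\calB$, called \emph{$\lambda$-walls}, are those with $m\le M:=\lambda_1-\lambda_{n+1}$.

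A \emph{swapping function} for $r$ at this wall is an injection
\[\psi:\{T\in\calB\mid\langle\wt(T),\beta^\vee\rangle<-m\}\longrightarrow\calB\]
with $\wt(\psi T)=t\wt(T)$ and $r(\psi T)=r(T)-1$. The associated \emph{swapping operation} subtracts $1$ from $r$ on the domain of $\psi$, adds $1$ on its image, and changes nothing else. By \cite[Theorem 3]{PatGen}, it turns a recharge on the negative side of the wall into a recharge on the positive side. A recharge in the KL region is \emph{obtained via swapping operations} if it results from $-\langle\wt,\rho^\vee\rangle$ by one such operation at each $\lambda$-wall along a path from the MV region.

\subsection{Crossing the walls}

Take $N\gg M$ and consider the path $\eta(\tau)=\sum_iN^i\varpi_i+\tau d$ for $\tau\ge0$, where the $\varpi_i$ are the fundamental weights. Its rational points become cocharacters after rescaling. It starts in the MV region, ends in the KL region, and crosses the wall of $m\delta-\alpha_{j,k}^\vee$ at time $(N^j+\dots+N^k)/m$. So it meets the $\lambda$-walls one at a time, ordered first by increasing $k$, then by decreasing $m$, then by decreasing $j$.

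At a point of the path off the $\lambda$-walls, let $m_\alpha\in[0,M]$ be the number of $\lambda$-walls $m\delta-\alpha^\vee$ still to be crossed. To the family $\bfm=(m_\alpha)_{\alpha\in\Phi_+}$ we attach the function
\begin{equation}\label{rm}
r_\bfm(T)=Z(T)+\sum_{\alpha\in\Phi_+}\Bigl(\bigl(m_\alpha-\eps_\alpha(T)\bigr)_+-\sigma\bigl(\langle\wt(T),\alpha^\vee\rangle+m_\alpha\bigr)\Bigr).
\end{equation}
Since $\eps_\alpha+\phi_\alpha\le M$, a summand with $m_\alpha=M$ equals $-\phi_\alpha(T)$. Hence $r_\bfm=-\langle\wt,\rho^\vee\rangle$ at the start of the path. At the end all $m_\alpha$ vanish, and $r_\bfm=Z-\ell\circ\wt$.

\begin{prop}\label{swap}
Let $\bfm$ and $\bfm'$ be the families just before and just after the $\lambda$-wall of $m\delta-\beta^\vee$. Put $h(T)=\langle\wt(T),\beta^\vee\rangle$. Then $\psi(T)=e_\beta^{-h(T)-m}(T)$ is a swapping function for $r_\bfm$, and the swapping operation turns $r_\bfm$ into $r_{\bfm'}$.
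\end{prop}

\begin{proof}
Call the set of elements of a $\beta$-string with $\eps_\beta\ge m$ its \emph{tail}. By \eqref{phieps}, the tail contains every element of the string with $h\le-m$, and the values of $h$ on the tail are symmetric about $-m$. So $\psi$ is well defined. It reflects the part $h<-m$ of each tail onto the part $h>-m$, and $\wt(\psi T)=t\wt(T)$.

Crossing the wall lowers $m_\beta$ from $m$ to $m-1$. Since $\sigma(x)-\sigma(x-1)=\sgn(x)$, we get
\[r_{\bfm'}(T)-r_\bfm(T)=\begin{cases}\sgn(h(T)+m)&\text{if }\eps_\beta(T)\ge m,\\ \sgn(h(T)+m)-1=0&\text{if }\eps_\beta(T)<m.\end{cases}\]
This is the change prescribed by $\psi$.

It remains to show that $r_\bfm(\psi T)=r_\bfm(T)-1$. Let $\beta=\alpha_{j,k}$. By the order of the walls, $m_{\alpha_{i,l}}$ is $0$ for $l<k$ and $M$ for $l>k$, while $m_i:=m_{\alpha_{i,k}}$ is $m$ for $i\le j$ and $m-1$ for $i>j$. Writing $\mu=\wt(T)$ and using $\sigma(x-1)=\sigma(-x)$, we can rewrite \eqref{rm} as
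\[r_\bfm(T)=Z_k(T)+\sum_{i\le k}\bigl(m_i-\eps_{i,k}(T)\bigr)_+-\ell(\mu_1,\dots,\mu_j,\ \mu_{k+1}-m,\ \mu_{j+1},\dots,\mu_k).\]

The first term is constant on $\beta$-strings by Proposition~\ref{Zinv}.

The second term is constant on tails. Indeed, the summand with $i=j$ vanishes there. For $i\ne j$, Lemma~\ref{rank2}(1) gives
\[\eps_{i,k}=\min\bigl(\eps_\beta+C,\ \eps_\beta+\mu_j-\theta+C\bigr),\qquad C=(\theta-\mu_i)_+\ge0.\]
On the tail the first entry of the minimum is at least $m\ge m_i$, so $(m_i-\eps_{i,k})_+$ depends only on the second entry. That entry is constant along the string.

In the third term, $\psi$ exchanges the adjacent entries $\mu_j$ and $\mu_{k+1}-m=\mu_j+p$, where $p=-h(T)-m>0$. This increases $\ell$ by $\sigma(p)-\sigma(-p)=1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
The $W$-invariance of $Z$ and Theorem~\ref{main}(1) give
\[\sum_{T\in\calB_\mu}q^{Z(T)}=\sum_{T\in\calB_{\mu^+}}q^{Z(T)}=q^{\frac12\ell(\mu^+)}K_{\lambda,\mu^+}(q).\]
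So $Z-\ell\circ\wt$ satisfies \eqref{KL}. Applying Proposition~\ref{swap} at each $\lambda$-wall along the path shows that this recharge is obtained via swapping operations.
\end{proof}

\begin{remark}
Proposition~\ref{swap} uses only Section~\ref{sec:crystals}. Together with the geometric wall-crossing theorem of \cite{PatGen}, it therefore gives a second proof of Theorem~\ref{main}(1). The proof in Section~\ref{sec:branching} does not depend on that theorem.
\end{remark}

\section{Comparison with the Lascoux--Leclerc--Thibon statistic}\label{sec:LLT}

The statistic of \cite{LLT} is
\[\gamma(T)=\frac1{|W|}\sum_{w\in W}\sum_{k=1}^nk\,\min\bigl(\eps_k(wT),\phi_k(wT)\bigr).\]
Up to the Sch\"utzenberger involution, it is the charge of \cite{LS}. Its agreement with $c$ is proved in \cite[\S4]{Pat}. It also follows by averaging.

\begin{prop}
If $T$ has dominant weight $\mu$, then $c(T)=\gamma(T)$.
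\end{prop}

\begin{proof}
By Proposition~\ref{Zinv}, $Z(T)$ is the average of $Z(wT)$ over $w\in W$. The term $\langle\wt,\rho^\vee\rangle$ has average zero. Each of the $k$ functions $\eps_{j,k}$ has the same average as
\[\eps_k=\min(\eps_k,\phi_k)+\bigl(-\langle\wt,\alpha_k^\vee\rangle\bigr)_+.\]
Since $W$ is transitive on the roots, the last summand has average $\langle\mu,\rho^\vee\rangle/|\Phi_+|$. Summing over the positive roots gives $Z(T)=\gamma(T)+\langle\mu,\rho^\vee\rangle$.
\end{proof}

\end{document}
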